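# Modulational instability and formation of permanent quantum droplets in slowly expanding one-dimensional binary Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that modulational instability breaks a uniform binary Bose gas into quantum droplets. We prove, for the two-component Gross–Pitaevskii equations with the Lee–Huang–Yang term, that it does so permanently when the gas expands at a small rate $H>0$. Periodic seeds as weak as $e^{-h/H}$, with $h$ a constant, leave a chain of self-bound droplets for all later times. The binding energy and the fraction of atoms in the droplets have positive lower bounds independent of the seed and of $H$. The populations and the intra-component couplings are arbitrary. The exponential form of the seed threshold is optimal. The proof rests on a bound for the tension that a modulated condensate can sustain.

## I. INTRODUCTION

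When repulsion and attraction nearly cancel in a binary condensate, the Lee–Huang–Yang (LHY) energy competes with the residual mean-field (MF) energy and can bind the gas into quantum droplets (QDs) [1]. Such droplets have been observed [2]. In one dimension (1D) the LHY term is attractive, and QDs exist when the net MF interaction is repulsive [3].

Mithun, Maluckov, Kasamatsu, Malomed and Khare [4] proposed the modulational instability (MI) of plane waves (PWs) as a way to create symmetric and asymmetric 1D QDs. They computed the linear gain and observed chains of droplet-like structures in simulations over finite times. Droplet formation has since been simulated in many related settings [5], and simulated expansion has been used to separate the bound part of an imbalanced mixture from the gas [6].

Linear instability alone does not imply that droplets form. In the cubic Schrödinger equation, a modulation can grow and then disappear completely [7]. The rigorous results on nonlinear MI that we know either rely on integrability [8] or show that a perturbation reaches a fixed size, without determining its later fate [9].

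Here we prove that MI creates permanent droplets in the equations of Ref. [4]. To distinguish a droplet from a passing density maximum, we give the PW an arbitrarily weak velocity gradient $H$. Without a seed, the density then decays as $1/t$ everywhere. With a seed, a fixed fraction of the atoms stays forever in self-bound lumps of bounded size. No equilibration or closeness to a soliton is assumed.

Slow driving of a modulated background is a known physical route to solitons, both in optical fibers [10] and in cosmology [11]. MI on expanding domains was studied in Ref. [12]. Our energy balance is the pseudoconformal law [13], and the invariant-cone argument is standard [14]. Convex virial functions adapted to clusters go back to Graf [15], and density-dependent virial weights appear in Ref. [16]. To our knowledge, the tension bounds below and the resulting theorem are new.

Section II sets up the model. Section III states the theorem and proves it, first for equal and then for unequal couplings. Section IV discusses its scope. The Appendices contain two weighted inequalities and the proof that the threshold is optimal in form.

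## II. MODEL AND METHODS

The scaled equations of Refs. [3,4] are

$$
i\partial_t\psi_j=-\tfrac12\partial_z^2\psi_j+\frac{\partial(\mathcal U-\mathcal V)}{\partial n_j}\,\psi_j,\qquad n_j=|\psi_j|^2,\quad j=1,2, \tag{1}
$$

with MF and LHY energy densities

$$
\mathcal U=\tfrac12\big(P^{1/2}n_1-P^{-1/2}n_2\big)^2+\tfrac G2\big(P^{-1/2}n_1+P^{1/2}n_2\big)^2,
$$
$$
\mathcal V=\frac{2}{3\pi}s^{3/2},\qquad s=Pn_1+P^{-1}n_2 .
$$

Here $P=\sqrt{g_1/g_2}$, and we take $P\ge1$ without loss of generality. The parameter $G>0$ measures the residual repulsion. With $\rho=n_1+n_2$, $c_P=2P^{3/2}/3\pi$ and $e_0=Pc_P^2/2G$, we have $\mathcal U\ge G\rho^2/2P$ and

$$
\rho/P\le s\le P\rho,\qquad \mathcal V\le c_P\rho^{3/2},\qquad \mathcal U-\mathcal V\ge-e_0\rho. \tag{2}
$$

The expansion enters only through the initial data. The substitution

$$
\psi_j=a^{-1/2}e^{iHz^2/2a}\,u_j(y,\tau),\qquad a=1+Ht,\quad y=\frac za,\quad \tau=\frac ta
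$$

turns Eq. (1) exactly into

$$
i\partial_\tau u_j=-\tfrac12\partial_y^2u_j+\mu_ju_j,\qquad \mu_j=\frac{\partial(a\,\mathcal U-a^{3/2}\mathcal V)}{\partial n_j}. \tag{3}
$$

Note that $1/a=1-H\tau$ and $da/d\tau=Ha^2$. From now on $n_j,\rho,s$ refer to $u$. The physical total density is $\varrho=\rho/a$.

We take $u$ to be $L$-periodic and denote the period average by a bar. As $H\to0$ on a bounded time interval, this reduces to the periodic problem simulated in Ref. [4]. The letters $c,C$ denote positive constants depending only on $P,G,L$ and the conserved means $\bar n_1,\bar n_2>0$. We assume $H\le1$.

With $J_j=\operatorname{Im}(u_j^*\partial_yu_j)$ and $J=J_1+J_2$, the local conservation laws are $\partial_\tau n_j+\partial_yJ_j=0$ and $J_\tau+\Pi_y=0$. The stress is

$$
\Pi=|u_y|^2-\tfrac14\rho_{yy}+a\,\mathcal U-\tfrac12a^{3/2}\mathcal V, \tag{4}
$$

where $|u_y|^2$ is summed over the components. Negative stress is tension.

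Set $R^2=\overline{|u_y|^2}$. The energy relative to the expanding flow is

$$
E=\frac{R^2}{2a^2}+\frac{\overline{\mathcal U}}{a}-\frac{\overline{\mathcal V}}{\sqrt a}
=\frac1L\int_0^{aL}\Big[\tfrac12\big|(\partial_z-iHz/a)\psi\big|^2+\mathcal U-\mathcal V\Big]dz, \tag{5}
$$

with physical densities in the last integral. Since $a^2E$ generates Eq. (3), only the explicit dependence on $a$ changes $E$:

$$
dE/d\tau=-H\,\overline\Pi/a. \tag{6}
$$

A subscript $0$ on $E,\Pi,\mathcal U,\mathcal V$ denotes the value for the PW with $n_j=\bar n_j$. Define the scaled energy deficit $D=\sqrt a\,(E_0-E)$. Equations (4)–(6) give

$$
a\frac{dD}{da}=\frac D2+\frac{\overline\Pi-\Pi_0}{a^{3/2}}
=\frac{3R^2}{4a^{3/2}}+\frac{\overline{\mathcal U}-\mathcal U_0}{2\sqrt a}\ \ge\ \frac{3R^2}{4a^{3/2}}, \tag{7}
$$

where the inequality uses convexity of $\mathcal U$. Thus $D$ never decreases. By Eq. (2), $R^2/2a^2\le E+e_0\bar\rho$, so

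$$
R\le Ca\quad\text{whenever } D\ge0. \tag{8}
$$

The nonlinearity in Eq. (3) has a locally Lipschitz derivative. The problem is therefore locally well posed in the Sobolev space $H^1$, and $H^2$ regularity persists. Monotonicity of $D$ bounds $E$ from above, so solutions exist for all $t\ge0$. We compute with $H^2$ solutions. The resulting integrated inequalities extend to $H^1$ by continuous dependence.

Finally, let $Z$ be the periodic zero-mean solution of $Z_{yy}=\rho-\bar\rho$. The conservation laws give

$$
Z_{\tau y}=\bar J-J,\quad Z_{\tau\tau}=\Pi-\overline\Pi,\quad |Z|+|Z_y|\le C,\quad |Z_\tau|\le CR. \tag{9}
$$

## III. FROM MODULATIONAL INSTABILITY TO QDs

### A. The plane wave and the main result

For small $R$, write $u_j=e^{i\vartheta_j}(c_j+\xi_j)$, where $\bar\xi_j=0$ and $c_j=(\bar n_j-\overline{|\xi_j|^2})^{1/2}$. By the Poincaré inequality, $R$ is an $H^1$ norm of $\xi$.

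For $a\le2$, the mean of Eq. (3) gives $\partial_\tau\vartheta_j=-\mu_j(\bar n)+O(R^2)$. Hence

$$
i\xi_\tau=-\tfrac12\xi_{yy}+2B\operatorname{Re}\xi+O\big(R^2+(a-1)R\big), \tag{10}
$$
$$
a^2(E-E_0)=\tfrac12R^2+2\,\overline{\operatorname{Re}\xi\cdot B\operatorname{Re}\xi}+O\big(R^3+(a-1)R^2\big). \tag{11}
$$

Here $B_{jl}=\sqrt{\bar n_j\bar n_l}\,\partial_{n_j}\partial_{n_l}(\mathcal U-\mathcal V)$ is evaluated at $\bar n$, and the remainder in Eq. (10) is measured in $H^1$.

If $\nu_\pm$ are the eigenvalues of $B$, the linear part gives the spectrum of Ref. [4]:

$$
\Omega_\pm^2=k^4/4+\nu_\pm k^2,\qquad k=2\pi l/L,\quad l=1,2,\dots
$$

**We assume that $\Omega_-^2<0$ for at least one allowed $k$, and that no $\Omega_\pm$ vanishes.** The first condition is MI. The second excludes only a discrete set of periods.

Expand $\xi$ in orthonormal real Fourier modes and eigenvectors of $B$, with coefficients $q+ip$. A mode contributes $\frac{k^2}{2}p^2+\frac{2\Omega^2}{k^2}q^2$ to Eq. (11). For an unstable mode, the amplitudes $q_\pm=q\pm k^2p/(2|\Omega|)$ evolve linearly as $e^{\pm|\Omega|\tau}$, and the contribution is $-2|\Omega|^2q_+q_-/k^2$.

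Let $X_\pm$ be the Euclidean norms of the finitely many $q_\pm$. Let $X_0^2$ be the total contribution of the oscillating modes. Then $X_++X_-+X_0$ is a norm equivalent to $R$.

Given a level $\varrho_*>0$, we call an interval a *droplet* if:

- it is a maximal interval on which $\varrho>\varrho_*$;
- $\varrho$ reaches $2\varrho_*$ in it;
- its contribution to the energy integral (5) is negative.

**Theorem.** *There are positive constants $b,f_*,\varrho_*,a_*,C_*$, depending only on $P,G,L,\bar n_1,\bar n_2$, with the following property. For each $\gamma>0$ there are $h,H_0>0$ such that, if $0<H\le H_0$ and the initial state satisfies either*

*(a) $E_0-E\ge e^{-h/H}$, or*

*(b) $X_+\ge\gamma R$ and $e^{-h/H}\le R\le h\sqrt H$,*

*then at every time with $a\ge a_*$:*

1. *$E\le-b$.*
2. *Each period, of length $aL$, contains at least one and at most $C_*$ droplets, of total length at most $C_*$.*
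3. *These droplets hold at least the fraction $f_*$ of the atoms.*

*Conversely, for a seed made of a fixed finite set of harmonics, there is $h'$ such that $R\le e^{-h'/H}$ at $t=0$ implies $\max_z\varrho\le C/a$ for all times.*

Condition (a) has no smallness requirement. By Eq. (11), it covers any fixed weak amplitude modulation along an unstable mode, once $H$ is small. Condition (b) covers weak noise of any shape that has a nonzero growing component.

The PW need not have negative energy. For example, Ref. [4] simulates $P=1$, $G=0.025$, $\bar n_1=18$, $\bar n_2=2$, for which $E_0\approx114$ initially.

### B. The instability erases the size of the seed

**Lemma 1.** *Under (a) or (b), $D\ge d_0$ for all $a\ge2$. The constant $d_0>0$ is independent of the seed, $\gamma$ and $H$.*

*Proof.* Let $\sigma>0$ be the smallest gain of an unstable mode, and let a dot denote $d/d\tau$. Take $\delta\le1$ small and work in the window $1\le a\le1+\delta$. While $R\le\delta$, Eq. (10) gives

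$$
\dot X_+\ge\sigma X_+-C\delta R,\quad \dot X_-\le-\sigma X_-+C\delta R,\quad |\dot X_0|\le C\delta R, \tag{12}
$$

and also $|\dot X_\pm|\le CR$.

*Escape.* In the cone $X_+\ge\alpha(X_-+X_0)$, with $0<\alpha\le1$, we have $R\le CX_+/\alpha$. If $\delta\le c\alpha$ and $\xi\ne0$, Eq. (12) implies

$$
\dot X_+\ge\sigma X_+/2>\alpha(\dot X_-+\dot X_0).
$$

The cone is therefore invariant. A solution in it with $R=R_1$ reaches $R=\delta$ within a time $C\ln(C/\alpha R_1)$, provided this time fits in the window. The same holds backward in time with $X_+$ and $X_-$ exchanged.

*Gain from one excursion.* Once $R\ge\delta$, the derivative bounds keep $R\ge c\delta$ for the next unit of time. For $a\le2$, Eq. (7) gives $\dot D\ge HR^2/2$. Each excursion thus increases $D$ by at least $c\delta^2H$.

*Excursions must recur.* Suppose $D>0$ and $R\le\delta$. Equation (11) gives

$$
D\le CR^2,\qquad X_0^2\le CX_+X_-+C\delta R^2 .
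$$

For small $\delta$ it follows that $X_0\le C\max(X_+,X_-)$. The state therefore lies in the forward or the backward cone, with a fixed $\alpha$. Fix $\delta$ accordingly.

Consider a time interval in the window that starts with $D\ge D_1$, where $0<D_1\le1$, and has length $C\ln(C/D_1)$. Applying the escape estimate at its midpoint shows that it contains an excursion. Over this interval $D$ gains at least $c_1H$, with $c_1>0$ fixed.

*Starting the process.* In case (b), $\xi$ starts in a forward cone. Apply the first two steps with a smaller $\delta_\gamma\le\delta/4$. For small $h$ and $H_0$, an excursion is completed before $a=1+\delta_\gamma$ and adds $c\delta_\gamma^2H$ to $D$. For small $h$, this outweighs the initial value, which is at least $-Ch^2H$. In both cases, therefore, $D\ge e^{-h/H}$ at $a=1+\delta/4$.

*Counting.* The rest of the window lasts at least $\delta/4H$. Fill it with consecutive intervals of the kind just described. The first has length at most $C(h/H+1)$. After $l$ intervals, $D\ge lc_1H$. For small $d>0$, the next $\lfloor d/H\rfloor$ intervals have total length at most

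$$
C\sum_{1\le l\le d/H}\ln\frac{C}{lH}\le\frac{Cd}{H}\ln\frac{eC}{d}.
$$

All of them fit if $d$, $h$ and $H_0$ are small, and $d$ can be chosen independently of $\gamma$. Thus $D\ge c_1d=:d_0$ at $a=1+\delta$, and by monotonicity at all later times. ∎

### C. The bound on tension, and the system with $P=1$

Lemma 1 gives only $E_0-E\ge d_0/\sqrt a$, which tends to zero. By Eq. (6), tension could still pull the density maxima apart and raise their energy to zero. The next lemma limits the work that tension can do.

**Lemma 2.** *Let $P\ge1$ and $V_*=c_P\bar\rho^{3/2}$. If $D(a_1)>0$, then for all $a\ge a_1$,*

$$
E(a)\le E(a_1)+V_*\big(a_1^{-1/2}-a^{-1/2}\big)+CH. \tag{13}
$$

*Proof.* We sample the stress near the maxima of $Z$, where $\rho\le\bar\rho$. Set

$$
F=\theta\ln\overline{e^{Z/\theta}},\qquad w=\frac{e^{Z/\theta}}{\overline{e^{Z/\theta}}},\qquad \theta=\frac{\sqrt{\bar\rho}}{c_P}\,a^{-3/2},
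$$

and write $\langle\phi\rangle=\overline{w\phi}$. Appendix A proves that every configuration satisfies

$$
\langle\Pi\rangle\ge-\tfrac12V_*a^{3/2}. \tag{14}
$$

Let $\Sigma=\langle\ln w\rangle\ge0$. Since $|Z_y|\le C$, we have $\max w\le1+C/\theta$, and hence $\Sigma\le C(1+\ln a)$. Direct differentiation gives

$$
\dot F=\langle Z_\tau\rangle-\Sigma\dot\theta,\qquad
\ddot F=\langle Z_{\tau\tau}\rangle-\Sigma\ddot\theta+\theta^{-1}\operatorname{Var}\big(Z_\tau-Z\dot\theta/\theta\big).
$$

The variance, taken with weight $w$, is nonnegative. Also $|\dot\theta|\le CHa^{-1/2}$ and $\ddot\theta\le CH^2a^{1/2}$. Equations (9) and (14) then give

$$
-\overline\Pi\le\ddot F+\tfrac12V_*a^{3/2}+CH^2a^{1/2}(1+\ln a).
$$

Insert this in Eq. (6) and use $\ddot F/a=\frac{d}{d\tau}(\dot F/a+HF)$:

$$
\frac{d}{da}\Big[E+\frac{V_*}{\sqrt a}-H\Big(\frac{\dot F}{a}+HF\Big)\Big]\le CH^2\,\frac{1+\ln a}{a^{5/2}}.
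$$

The right side is integrable up to $a=\infty$. By Eqs. (8) and (9), $|F|+|\dot F|/a\le C$. Integration proves Eq. (13). ∎

For $P=1$ we have $V_*=\mathcal V_0$ at any population ratio. The right side of Eq. (14) is then exactly the LHY stress of the uniform gas. The LHY energy of the PW cancels in Eq. (13), leaving

$$
E(a)\le\frac{\mathcal U_0}{a_1}-\frac{D(a_1)}{\sqrt{a_1}}+CH .
$$

Take $a_1=\max\{2,(2\,\mathcal U_0/d_0)^2\}$. For small $H$, Lemma 1 gives $E\le-d_0/(4\sqrt{a_1})$ at all later times. This proves statement 1 for $P=1$.

### D. The system with $P\ne1$

For $P>1$ we have $V_*>\mathcal V_0$, so the deficit must become large before Lemma 2 is useful.

**Lemma 3.** *For every $D_*$ there is $A\ge2$, independent of the seed, $\gamma$ and $H$, such that $D(A)\ge D_*$ under (a) or (b) for all sufficiently small $H$.*

*Proof.* We now sample the stress where $s$ is small. Let $W$ be the periodic zero-mean solution of $W_{yy}=s-\bar s$. Then $W_{\tau y}=\bar J_s-J_s$, where $J_s=PJ_1+J_2/P$.

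Fix $0<\epsilon\le1$ and an interval $a_1\le a\le2a_1$ with $a_1\ge2$. Put

$$
\kappa=(1+\epsilon)\bar s,\qquad \beta=\frac{8a_1^{3/2}}{3\pi P\sqrt\kappa}.
$$

For each $x$, let $\langle\cdot\rangle_x$ be the normalized average over $y\in\mathbb R$ with weight

$$
\exp\Big\{\beta\Big[W(y)-\tfrac12\epsilon\bar s\,(y-x)^2\Big]\Big\}.
$$

Appendix A proves that

$$
\langle\Pi\rangle_x\ge-\tfrac12(1+2\epsilon)\,a^{3/2}\mathcal V_0-\tfrac14P^2\langle|u_y|^2\rangle_x. \tag{15}
$$

Define $Q=L^{-1}\int_0^L\langle Z_\tau\rangle_x\,dx$. Equations (8) and (9) give $|Q|\le Ca$ and

$$
\dot Q=\frac1L\int_0^L\big[\langle\Pi\rangle_x+\beta\operatorname{Cov}_x(Z_\tau,W_\tau)\big]dx-\overline\Pi. \tag{16}
$$

This covariance has no definite sign, because the two species can flow in opposite directions. To bound it, introduce nondecreasing functions $I,Y$ by

$$
I_y=s+\bar s,\qquad Y_y=|u_y|^2+R^2 .
$$

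Both $|J|$ and $|J_s|$ are at most $\sqrt{Ps}\,|u_y|$. By the Cauchy–Schwarz inequality, $|Z_{\tau y}|$ and $|W_{\tau y}|$ are at most $\sqrt{PI_yY_y}$. Increments over any interval therefore obey $|\Delta Z_\tau\,\Delta W_\tau|\le P\,\Delta I\,\Delta Y$. A covariance is half the mean product of increments between two independent points, so

$$
|\operatorname{Cov}_x(Z_\tau,W_\tau)|\le P\operatorname{Cov}_x(I,Y).
$$

Let $m=W_y-\epsilon\bar s(y-x)$, so that $I=m+(2+\epsilon)\bar s\,y+\text{const}$. Integration by parts gives $\beta\operatorname{Cov}_x(m,Y)=-\langle Y_y\rangle_x$. Differentiation in $x$ gives $\partial_x\langle Y\rangle_x=\beta\epsilon\bar s\operatorname{Cov}_x(y,Y)$. Together,

$$
\beta\operatorname{Cov}_x(I,Y)+\langle Y_y\rangle_x=\frac{2+\epsilon}{\epsilon}\,\partial_x\langle Y\rangle_x .
$$

Both terms on the left are nonnegative. Since $\langle Y\rangle_{x+L}-\langle Y\rangle_x=2LR^2$, their sum has $x$-average at most $6R^2/\epsilon$. Equations (15) and (16) now yield

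$$
\overline\Pi\ge-\tfrac12(1+2\epsilon)a^{3/2}\mathcal V_0-\frac{6P^2}{\epsilon}R^2-\dot Q .
$$

Insert this in the first equality of Eq. (7), and use the last inequality there to eliminate $R^2$:

$$
\Big(1+\frac{8P^2}{\epsilon}\Big)a\frac{dD}{da}\ge\frac D2-\frac{\mathcal U_0}{\sqrt a}-\epsilon\mathcal V_0-H\sqrt a\,\frac{dQ}{da}.
$$

Choose $\epsilon=\min\{1,d_0/8\mathcal V_0\}$ and $a_1\ge(8\,\mathcal U_0/d_0)^2$. The first three terms on the right sum to at least $d_0/4$. Integrating with measure $da/a$, and treating the last term by parts, we obtain

$$
D(2a_1)-D(a_1)\ge\frac{\frac14d_0\ln2-CH\sqrt{a_1}}{1+8P^2/\epsilon}.
$$

The leading gain is the same for every doubling of $a$. A fixed number of doublings therefore reaches $D_*$ when $H$ is small. ∎

Take $D_*=\mathcal U_0+3V_*$. Then $E(A)\le-3V_*/\sqrt A$. For small $H$, Lemma 2 gives

$$
E(a)\le-\frac{2V_*}{\sqrt A}+CH\le-\frac{V_*}{\sqrt A}=:-b\qquad(a\ge A).
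$$

This proves statement 1 for every $P$.

### E. The droplets

One period holds $N=\bar\rho L$ atoms. Define $\varrho_*$ by $c_P\sqrt{2\varrho_*}=b/2\bar\rho$. Choose $a_*>\bar\rho/\varrho_*$ large enough for statement 1 to hold.

Consider the maximal intervals on which $\varrho>\varrho_*$ and in which $\varrho$ reaches $2\varrho_*$. Their total length per period is at most $N/\varrho_*<aL$. Each contributes at least $2\varrho_*$ to

$$
\int_0^{aL}|\varrho_z|\,dz\le2L\sqrt{\bar\rho}\,R/a\le C,
$$

so their number is bounded.

Outside these intervals $\varrho\le2\varrho_*$. By Eq. (2), the energy there is at least $-c_P\sqrt{2\varrho_*}\,N=-bL/2$. The whole period has energy at most $-bL$. The intervals of negative energy, which are the droplets, thus carry total energy at most $-bL/2$.

By the last bound in Eq. (2), they contain at least $bL/2e_0$ atoms. This proves statements 2 and 3, with $f_*=b/(2e_0\bar\rho)$. The converse is proved in Appendix B. ∎

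Across a droplet, the background velocity $Hz/a$ varies by only $O(1/t)$. Its negative energy therefore expresses self-binding in a frame moving with the local flow.

## IV. CONCLUSION

In a slowly expanding 1D binary gas, MI turns a weakly perturbed PW into a permanent chain of self-bound droplets. This establishes the mechanism proposed in Ref. [4] for infinite times and arbitrary asymmetry. The guaranteed yield does not vanish as the seed and the expansion rate tend to zero within the stated range. For single-harmonic seeds, both the sufficient and the necessary amplitude are exponentially small in $1/H$.

The theorem requires $H>0$ and periodic seeds. Its constants depend on the period and are not optimized. It does not determine the composition of the droplets or show that they relax to stationary profiles. It also concerns Eq. (1) as a model, whose weak-coupling derivation eventually fails in the very dilute gas between droplets. Finding the actual yield as $H\to0$ remains open.

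## APPENDIX A: WEIGHTED BOUNDS ON THE STRESS

Both weights used above satisfy

$$
w_y=\beta mw,\qquad m_y=f^2-\kappa,
$$

with $f=\sqrt\rho$ or $f=\sqrt s$. They are periodic or have Gaussian decay, so integration by parts gives $\langle\Phi_y+\beta m\Phi\rangle=0$. We use three choices of $\Phi$.

For $\Phi=m^3$,

$$
\langle m^2f^2\rangle=\kappa\langle m^2\rangle-\tfrac\beta3\langle m^4\rangle\le\kappa\langle m^2\rangle. \tag{A1}
$$

Next take $\Phi=mg(f)$, where

$$
g(f)=\frac{f^3-\kappa^{3/2}}{f^2-\kappa}=f+\frac{\kappa}{f+\sqrt\kappa}.
$$

This function satisfies $0\le g'\le1$ and $g\ge\max(f,\sqrt\kappa)$. We obtain

$$
\kappa^{3/2}-\langle f^3\rangle=\langle mg'f_y+\beta m^2g\rangle. \tag{A2}
$$

Finally, take $\Phi=\rho_y$. With $r=\sqrt\rho$ and $|u_y|^2\ge r_y^2$,

$$
\langle|u_y|^2-\tfrac14\rho_{yy}\rangle\ge\langle r_y^2+\tfrac\beta2mrr_y\rangle. \tag{A3}
$$

### 1. Proof of Eq. (14)

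Here $f=r$, $\kappa=\bar\rho$ and $m=Z_y$. Put $\Lambda=c_Pa^{3/2}/2$, so that $\beta=1/\theta=2\Lambda/\sqrt\kappa$. Drop $a\,\mathcal U\ge0$ from Eq. (4) and use Eqs. (2), (A2) and (A3):

$$
\begin{aligned}
\langle\Pi\rangle+\Lambda\kappa^{3/2}
&\ge\big\langle f_y^2+m(\tfrac\beta2f+\Lambda g')f_y+\Lambda\beta m^2g\big\rangle\\
&\ge\big\langle m^2\big[\Lambda\beta g-\tfrac14(\tfrac\beta2f+\Lambda g')^2\big]\big\rangle\\
&\ge\Big(\tfrac34\Lambda\beta\sqrt\kappa-\tfrac1{16}\beta^2\kappa-\tfrac14\Lambda^2\Big)\langle m^2\rangle
=\Lambda^2\langle m^2\rangle\ge0 .
\end{aligned}
$$

The second line minimizes over $f_y$. The third uses Eq. (A1), $fg'\le g$ and $g\ge\sqrt\kappa$. Since $\Lambda\kappa^{3/2}=V_*a^{3/2}/2$, Eq. (14) follows.

### 2. Proof of Eq. (15)

Here $f=\sqrt s$. Put $\lambda=a^{3/2}/3\pi$ and $\lambda_1=a_1^{3/2}/3\pi$, so that $\lambda_1\le\lambda\le3\lambda_1$.

The right side of Eq. (A3) is at least $-\beta^2\langle m^2\rho\rangle/16$. By $\rho\le Ps$ and Eq. (A1), this is at least $-P\beta^2\kappa\langle m^2\rangle/16$. Adding Eq. (A2), multiplied by $\lambda$, gives

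$$
\langle\Pi\rangle+\lambda\kappa^{3/2}\ge\Big\langle\Big(\lambda\beta\sqrt\kappa-\frac{P\beta^2\kappa}{16}\Big)m^2-\lambda|mf_y|\Big\rangle .
$$

The coefficient of $m^2$ equals $(8\lambda\lambda_1-4\lambda_1^2)/P\ge\lambda^2/P$. The right side is therefore at least

$$
-\tfrac14P\langle f_y^2\rangle\ge-\tfrac14P^2\langle|u_y|^2\rangle .
$$

Equation (15) follows from $(1+\epsilon)^{3/2}\le1+2\epsilon$.

## APPENDIX B: SEEDS BELOW THE THRESHOLD

We use Grenier's decomposition [17] and the classical method of analytic norms with decreasing radius [18]. Write $u_j=(\sqrt{\bar n_j}+\zeta_j)e^{i\phi_j}$, with complex $\zeta_j$ and

$$
\partial_\tau\phi_j+\tfrac12(\partial_y\phi_j)^2=-\mu_j,\qquad \phi_j|_{\tau=0}=0 .
$$

Set $v_j=a^{-3/4}\partial_y\phi_j$. Suppressing $j$, Eq. (3) is satisfied if

$$
\begin{aligned}
\zeta_\tau&=\tfrac i2\zeta_{yy}-a^{3/4}\big[v\zeta_y+\tfrac12(\sqrt{\bar n}+\zeta)v_y\big],\\
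v_\tau&=-\tfrac34Hav-a^{3/4}\big[vv_y+\partial_y(a^{-3/2}\mu)\big].
\end{aligned}
$$

The function $a^{-3/2}\mu$ is analytic in $(\zeta,\zeta^*)$ near zero, uniformly for $a\ge1$. The norm $\|\phi\|_\ell=\sum_ke^{\ell|k|}|\hat\phi_k|$ is submultiplicative, and the first term on each right side does not increase it.

There are consequently constants $\epsilon_1,C_0$ such that, while $\|(\zeta,v)\|_\ell\le\epsilon_1$,

$$
\frac{d}{d\tau}\|(\zeta,v)\|_{\ell(\tau)}\le\big(\dot\ell+C_0a^{3/4}\big)\,\|(\zeta_y,v_y)\|_{\ell(\tau)} .
$$

Choose $\ell=1+8C_0a^{-1/4}/H$, so that $\dot\ell=-2C_0a^{3/4}$. The norm then never increases if it starts below $\epsilon_1$. The same estimate for Fourier truncations constructs the solution for all $t\ge0$, and uniqueness identifies it with $u$.

For a fixed finite set of harmonics, the initial norm is at most $e^{C'/H}R$, with $C'$ depending on that set. If $R\le e^{-h'/H}$ with $h'$ large enough, then $|u_j|\le\sqrt{\bar n_j}+\epsilon_1$ for all times. Hence $\varrho\le C/a$, which is the converse statement of the theorem. ∎
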